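# A short proof that continuous disintegration is equivalent to the limit operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ackerman, Freer and Roy proved that finding the continuous disintegration of a probability measure is strongly Weihrauch equivalent to taking a limit. We give a short elementary proof. The upper bound holds because an inequality between continuous functions can be tested by integration. The lower bound holds because a convergent sequence of measures, linearly interpolated, is already a continuous disintegration. The proof extends the equivalence to all pairs of spaces in which the first has two points and the second has a computable non-isolated point. We also give short proofs of their results on discontinuous disintegrations.

## 1. Introduction

Let $S$ and $T$ be complete computable metric spaces. Write $P(S)$ for the Borel probability measures on $S$, with the weak topology. Given $\mu\in P(S\times T)$, let $\nu$ denote its marginal on $T$. A *disintegration* of $\mu$ is a measurable map $\kappa\colon T\to P(S)$, $t\mapsto\kappa_t$, such that

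$$
\mu(A\times B)=\int_B\kappa_t(A)\,\nu(dt)\qquad\text{for all Borel }A\subseteq S,\ B\subseteq T. \tag{1}
$$

The operator $\mathrm D_{S,T}$ is defined on those $\mu$ for which $\nu$ has full support and a continuous disintegration exists. It returns that disintegration, which is unique, as an element of $C(T,P(S))$. (The paper [AFR17] starts from the equivalent kernel $t\mapsto\kappa_t\otimes\delta_t$ and projects it to $S$.)

The operator $\mathrm{Lim}_X$ sends a convergent sequence in $X$ to its limit, and $\mathrm{Lim}$ denotes $\mathrm{Lim}_{2^{\mathbb N}}$. The operator $\mathrm{EC}$ sends an enumeration of a subset of $\mathbb N$ to its characteristic function. We write $\le_{\rm sW}$ for strong Weihrauch reducibility.

**Theorem 1.** *Let $S$ and $T$ be complete computable metric spaces.*

*(a) $\mathrm D_{S,T}\le_{\rm sW}\mathrm{Lim}$.*

*(b) If $S$ has at least two points and $T$ has a computable non-isolated point, then $\mathrm D_{S,T}\equiv_{\rm sW}\mathrm{Lim}$.*

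*In particular, $\mathrm D_{[0,1],[0,1]}\equiv_{\rm sW}\mathrm D_{\mathbb N,[0,1]}\equiv_{\rm sW}\mathrm{Lim}$.*

### Previous results

Part (a) and the final sentence are the main result of Ackerman, Freer and Roy [AFR17, Proposition 4.6 and Theorem 4.7]. That paper builds on their noncomputable conditional distributions [AFR19]. To my knowledge, theirs is the only previous proof.

Their upper bound uses Tjur's theory of conditioning at a point [Tju80] and an effective construction of bases of continuity sets. It conditions on the basic sets and applies a Cauchy test in the Prokhorov metric. The cylinder property of $\mathrm{EC}$ then turns an ordinary reduction into a strong one.

Their lower bound codes enumeration times into the frequencies of the densities $1+\cos(2^{k+1}\pi z)$. The resulting measure is shown to be computable by cancellation on dyadic intervals. A separate step passes from $S=\mathbb N$ to $S=[0,1]$, and the equivalence $\mathrm{EC}\equiv_{\rm sW}\mathrm{Lim}$ is imported from the literature.

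Several related problems are also Weihrauch equivalent to $\mathrm{Lim}$. They include differentiation on $C^1[0,1]$ (see [BGP21, Theorem 8.9]), Radon–Nikodym derivatives in $L^1$ [HRW12], and recovering a continuous function on $[0,1]$ from an $L^1$ name [GPS21]. We use none of these results.

### What is new

We prove the cycle

$$
\mathrm{Lim}\ \le_{\rm sW}\ \mathrm{Lim}_{P(S)}\ \le_{\rm sW}\ \mathrm D_{S,T}\ \le_{\rm sW}\ \mathrm{EC}\ \le_{\rm sW}\ \mathrm{Lim}. \tag{2}
$$

The two outer reductions are routine. The two inner ones are given by explicit formulas in Sections 3 and 4. None of the ingredients of the earlier proof listed above is needed, and $\mathrm{EC}\equiv_{\rm sW}\mathrm{Lim}$ follows from the cycle. Part (b) is more general than the lower bound of [AFR17], which is proved for two pairs of spaces. Section 6, which is not needed for Theorem 1, reproves their results on discontinuous disintegrations.

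Some of the ideas have precedents. Our test functions are a variant of the hat functions of Gács [Gác05]. Placing noncomputable information at an accumulation point is in the spirit of Myhill's example [Myh71]. The reduction in [AFR17] also reads its answer at one point, as does [BST17, Example 2].

## 2. Conventions

We use the standard representations; see [BGP21]. A computable metric space has a dense sequence of *ideal points* with uniformly computable distances. An *ideal ball* is an open ball $B(c,r)$ with ideal centre and rational radius $r\ge0$. Points are named by fast Cauchy sequences, and open sets by sequences of ideal balls with that union. Continuous functions are named by programs with an oracle, so evaluation and currying are computable.

The relation $F\le_{\rm sW}G$ means that a name of an input $x$ of $F$ can be computably turned into a name of an input $y$ of $G$, in such a way that a name of $F(x)$ can be computed from any name of $G(y)$ alone.

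A name of $m\in P(X)$ is a procedure that lower semicomputes $m(U)$ from a name of an open set $U$. This is equivalent to naming $m$ in the Prokhorov metric [HR09, §4]; the appendix recalls the short argument.

If $\varphi\colon X\to[0,1]$ is continuous, then $\int\varphi\,dm$ is computable from $m$ and $\varphi$. Indeed,

$$
\int\varphi\,dm=\sup_{n\ge1}\frac1n\sum_{k=1}^n m\{\varphi>k/n\}
$$

is lower semicomputable, and the same applies to $1-\varphi$.

## 3. The upper bound

Write $z^+=\max(z,0)$. A *bump* on a computable metric space $X$ is a function

$$
x\mapsto\min\{a,\ b\,(r-d(x,c))^+\},
$$

where $B(c,r)$ is an ideal ball, $a\in\mathbb Q\cap[0,1]$ and $b\in\mathbb N$. A *test function* is a maximum of finitely many bumps. We identify test functions with their finite codes.

As $b\to\infty$, the bump increases to $a\mathbf 1_{B(c,r)}$. This has two consequences.

* **(T1)** Every continuous $u\colon X\to[0,1]$ is the pointwise supremum of the test functions $g\le u$. Indeed, given a rational $0\le a<u(x)$, choose an ideal ball containing $x$ on which $u>a$, and take $b$ large.
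* **(T2)** From a name $U=\bigcup_iB(c_i,r_i)$ of an open set one can compute test functions $f_n\uparrow\mathbf 1_U$. Take $f_n=\max_{i\le n}\min\{1,\ n(r_i-d(\cdot,c_i))^+\}$.

**Proposition 2.** *For all $S$ and $T$, we have $\mathrm D_{S,T}\le_{\rm sW}\mathrm{EC}$.*

*Proof.* Let $\kappa=\mathrm D_{S,T}(\mu)$. Let $f$ range over test functions on $S$, and $g,h$ over test functions on $T$. The function $\kappa f(t)=\int f\,d\kappa_t$ is continuous. Put

$$
R=\{(f,g):\ g\le\kappa f\text{ everywhere on }T\}.
$$

*From $\mu$ we can enumerate the complement of $R$.* By (1),

$$
I(f,g,h):=\int f(s)h(t)\,d\mu-\int g(t)h(t)\,d\mu=\int(\kappa f-g)\,h\,d\nu .
$$

If $(f,g)\in R$, this is nonnegative for every $h$. Otherwise $\kappa f-g<0$ on some nonempty ideal ball. That ball has positive $\nu$-measure, so a bump $h$ that is positive exactly on the ball makes the integral negative. Hence

$$
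(f,g)\notin R\iff I(f,g,h)<0\ \text{ for some }h.
$$

By its definition, $I(f,g,h)$ is computable from $\mu$, so this condition is semidecidable. One application of $\mathrm{EC}$ therefore yields the characteristic function of $R$.

*From $R$ alone we can compute $\kappa$.* Given $t\in T$ and an open $U\subseteq S$, compute $f_n\uparrow\mathbf 1_U$ by (T2). By monotone convergence and (T1),

$$
\kappa_t(U)=\sup_n\kappa f_n(t)=\sup\{\,g(t):\ n\in\mathbb N,\ (f_n,g)\in R\,\}.
$$

The right side is lower semicomputable from $R$, $t$ and $U$. Thus one fixed program with oracle $R$ computes $t\mapsto\kappa_t$. This program and its oracle form a name of $\kappa$. ∎

## 4. The lower bound

**Proposition 3.** *If $T$ has a computable non-isolated point $o$, then $\mathrm{Lim}_{P(S)}\le_{\rm sW}\mathrm D_{S,T}$.*

*Proof.* Computably list the ideal points at positive distance from $o$ as $t_0,t_1,\dots$. They are dense in $T$, because $o$ is not isolated. (For $T=[0,1]$ and $o=0$, they are the rationals in $(0,1]$.)

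Given a convergent sequence $p_n\to p$ in $P(S)$, define

$$
\kappa_t=\sum_{n\ge0}\Bigl(1-\Bigl|\,n-\frac1{d(t,o)}\Bigr|\Bigr)^{+}p_n\quad(t\ne o),
\qquad\kappa_o=p .
$$

For $t\neq o$, this is the piecewise linear interpolation of $n\mapsto p_n$, evaluated at $1/d(t,o)$. In particular it is a probability measure.

The map $\kappa$ is continuous. Indeed, for each bounded continuous $f$, the piecewise linear interpolation of $n\mapsto\int f\,dp_n$ is continuous on $[0,\infty)$ and tends to $\int f\,dp$ at infinity.

Now put

$$
\mu=\sum_{i\ge0}2^{-i-1}\,\kappa_{t_i}\otimes\delta_{t_i}.
$$

Its marginal $\nu=\sum_i2^{-i-1}\delta_{t_i}$ has full support, and (1) holds by construction. So $\mathrm D_{S,T}(\mu)=\kappa$.

No $t_i$ equals $o$, so the measures $\kappa_{t_i}$ are uniformly computable from the sequence $(p_n)$. Hence so is $\mu$: for open $W\subseteq S\times T$,

$$
\mu(W)=\sum_i2^{-i-1}\kappa_{t_i}\{s:(s,t_i)\in W\}
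$$

is a sum of nonnegative, uniformly lower semicomputable terms. Finally, evaluating $\mathrm D_{S,T}(\mu)$ at $o$ gives $p$. ∎

## 5. Proof of Theorem 1

It remains to check the two outer reductions in (2).

*The reduction $\mathrm{EC}\le_{\rm sW}\mathrm{Lim}$.* The characteristic function of an enumerated set is the limit of the characteristic functions of its finite stages. Together with Proposition 2, this proves (a).

*The reduction $\mathrm{Lim}\le_{\rm sW}\mathrm{Lim}_{P(S)}$, when $S$ has at least two points.* Fix distinct ideal points $s_0,s_1$. For $x\in2^{\mathbb N}$ put

$$
e(x)=\sum_{k\ge0}2x_k3^{-k-1},\qquad j(x)=(1-e(x))\,\delta_{s_0}+e(x)\,\delta_{s_1}.
$$

The map $j$ is computable, and $x^{(n)}\to x$ implies $j(x^{(n)})\to j(x)$. From $j(x)$ we compute $e(x)$ by integrating a bump that is $0$ at $s_0$ and $1$ at $s_1$. From $e(x)$ we compute $x$ digit by digit, using the gaps of the middle-thirds Cantor set.

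Together with Proposition 3, this closes the cycle (2) and proves (b). ∎

**Remark.** Some hypotheses are needed in (b). If $S$ is a single point, then $\mathrm D_{S,T}$ is constant. If every point of $T$ is isolated, then $\kappa_t(U)=\mu(U\times\{t\})/\nu\{t\}$. This formula computes $\mathrm D_{S,T}$ relative to an oracle listing isolating radii. In both cases $\mathrm D_{S,T}$ has a continuous realizer, whereas $\mathrm{Lim}$ has none.

## 6. Discontinuous disintegrations

In [AFR17, §5] the measure $\mu$ is fixed and computable, and the problem to be classified is the map $t\mapsto\kappa_t$ itself. We recall the setting.

Sets $E_n$ *converge regularly* to $t$ if $t\in E_n\subseteq B_n$ and $\nu(E_n)\ge\alpha\,\nu(B_n)$, for some $\alpha>0$ and some closed balls $B_n$ with radii tending to $0$. A class $\mathcal V$ of $\nu$-continuity sets has the *strong Vitali covering property* if the following two conditions hold.

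1. If a subclass of $\mathcal V$ contains a sequence converging regularly to each point of a Borel set $F$, then it has a countable disjoint subfamily covering $\nu$-almost all of $F$.
2. From a name of $t$ one can compute pairs of disjoint open sets $U_n,W_n$ such that $U_n\subseteq E_n$ and $\nu(U_n)=\nu(E_n)=1-\nu(W_n)$, for some $E_n\in\mathcal V$ converging regularly to $t$.

The disintegration $\kappa$ along $\mathcal V$ *exists everywhere* if $\mu(\,\cdot\times E_n)/\nu(E_n)\to\kappa_t$ for every $t$ and every sequence $E_n\in\mathcal V$ converging regularly to $t$. Part (a) below needs only weak convergence, and in part (b) the convergence holds on every set.

**Theorem 4** ([AFR17, Proposition 5.6 and Theorem 5.10]).

*(a) Let $\mu$ be computable and let $\mathcal V$ have the strong Vitali covering property. If the disintegration $\kappa$ along $\mathcal V$ exists everywhere, then $\kappa\le_{\rm sW}\mathrm{Lim}_{P(S)}\le_{\rm sW}\mathrm{Lim}$.*

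*(b) There is a computable measure on $\mathbb N\times2^{\mathbb N}$ whose disintegration $\kappa$ along the open balls of $2^{\mathbb N}$ exists everywhere and satisfies $\kappa\equiv_{\rm sW}\mathrm{Lim}$.*

*Proof.* (a) For open $O\subseteq S$, the quantity

$$
\frac{\mu(O\times E_n)}{\nu(E_n)}=\frac{\mu(O\times U_n)}{1-\mu(S\times W_n)}
$$

is lower semicomputable from $t$, $n$ and $O$. So from $t$ we can compute a sequence of measures converging to $\kappa_t$. This is the first reduction. The second follows from Proposition 3 and Theorem 1(a), applied to the pair $(S,[0,1])$.

(b) The balls of $2^{\mathbb N}$ are cylinders. They satisfy condition 1 because the maximal members of any family of balls are disjoint and have the same union. They satisfy condition 2 because they are effectively clopen.

Identify $2^{\mathbb N}$ with $2^{\mathbb N\times\mathbb N}$ by a computable pairing of the coordinates. Let $X_k$ and $Z_{k,n}$ be independent fair bits, and put

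$$
Y_{k,n}=X_kZ_{k,n}.
$$

Thus $Y$ is a random enumeration of the random set $X$. Let $N$ be independent of these bits, with $\Pr(N=k)=2^{-k-1}$. Let $\mu$ be the law of $(2N+X_N,\,Y)$. It is computable, because $\mu(\{j\}\times C)$ is a rational number computable from $j$ and the cylinder $C$. Every cylinder has positive $\nu$-measure.

Fix any $t$, and put $x_k(t)=\max_nt_{k,n}$. Suppose that a cylinder $C\ni t$ fixes $m$ entries of row $k$. By independence of the rows,

$$
\Pr(X_k=1\mid Y\in C)=
\begin{cases}
1&\text{if one of these entries is }1,\\
1/(1+2^m)&\text{otherwise.}
\end{cases}
$$

This tends to $x_k(t)$ as the diameter of $C$ tends to $0$. By dominated convergence, for every $A\subseteq\mathbb N$,

$$
\frac{\mu(A\times C)}{\nu(C)}\to\kappa_t(A),\qquad\text{where}\quad\kappa_t=\sum_k2^{-k-1}\delta_{2k+x_k(t)} .
$$

This map satisfies (1), because $X_k=x_k(Y)$ almost surely and $N$ is independent of $Y$. So the disintegration exists everywhere, and (a) gives $\kappa\le_{\rm sW}\mathrm{Lim}$.

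Conversely, given an enumeration of a set $E\subseteq\mathbb N$, let $t_{k,n}=1$ exactly when $k$ has appeared by stage $n$. Then $\mathbf 1_E(k)=2^{k+1}\kappa_t\{2k+1\}$, which is computable from $\kappa_t$. Hence $\mathrm{EC}\le_{\rm sW}\kappa$, and $\mathrm{Lim}\le_{\rm sW}\mathrm{EC}$ by (2). ∎

Each row of this example mixes an atom with a continuous law, much like the rational/irrational example in [AFR19]. Takahashi [Tak13] also codes a relativized halting problem into conditional probabilities.

## Appendix. The two ways of naming a measure

This standard equivalence [HR09, §4] is also used in [AFR17]. We need it only to match conventions.

Let $A^\varepsilon$ be the open $\varepsilon$-neighbourhood of $A$. The Prokhorov metric is

$$
\pi(m,m')=\inf\{\varepsilon>0:\ m(A)\le m'(A^\varepsilon)+\varepsilon\text{ for all Borel }A\}.
$$

Its ideal points are the rational convex combinations of point masses at ideal points.

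Suppose we are given ideal measures $m_k$ with $\pi(m_k,m)<2^{-k}$, and an open set $U=\bigcup_iB(c_i,r_i)$. The sets $U_k=\bigcup_{i\le k}B(c_i,r_i-2^{-k})$ increase to $U$, and for $k\ge1$,

$$
m(U_{k-1})-2^{1-k}\ \le\ m_k(U_k)-2^{-k}\ \le\ m(U).
$$

So $m(U)=\sup_{k\ge1}\bigl(m_k(U_k)-2^{-k}\bigr)$, which is lower semicomputable.

Conversely, suppose we can lower semicompute $m$ on open sets. Given a rational $\varepsilon>0$, search for an ideal measure $m'$ such that $m'(A)<m(A^\varepsilon)+\varepsilon$ for every subset $A$ of its finite support. This condition is semidecidable. It holds whenever $\pi(m',m)<\varepsilon$, so the search ends, and it implies $\pi(m',m)\le\varepsilon$.
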